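# Lagrangian fibrations by Jacobians of Gorenstein curves: a short proof in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\to\mathbb P^n$ be a family of reduced Gorenstein curves of genus $n$ whose compactified Jacobian of degree $d$ is a Lagrangian fibration. Sawon proved that the family is a complete linear system on a K3 surface in two situations: when $n=3,4,5$ and the curves are integral and non-hyperelliptic, and when $n=3$, $d$ is odd, and the curves are canonically positive, 2-connected and hyperelliptic. We give one short proof of all these cases. It works for every $n\ge2$, and so proves Sawon's conjecture for integral Gorenstein curves. The main step is an application of the adjunction formula.

## 1. Introduction

### Statement

We work over $\mathbb C$. Let $n\ge2$ and $B=\mathbb P^n$. Throughout, $\pi:Y\to B$ is a flat projective morphism, and every fibre $C$ is a reduced Gorenstein curve of arithmetic genus $n$ with the following two properties.

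- $C$ is *canonically positive*: $\omega_C$ is ample.
- $C$ is *2-connected*: every nonempty proper subcurve $Z$ meets the complementary subcurve in a scheme of length $\delta_Z\ge2$.

Both properties are automatic if $C$ is integral. We write $\omega=\omega_{Y/B}$.

Let $p:X=\overline J^d(Y/B)\to B$ be the moduli space of stable torsion-free rank-one sheaves $F$ of degree $d$ on the fibres, so that $\chi(F)=d+1-n$. Stability is taken with respect to $\omega$. It means that
$$\frac{\chi(F_Z)}{\deg(\omega_C|_Z)}>\frac{\chi(F)}{2n-2}$$
for every nonempty proper subcurve $Z$, where $F_Z$ is $F|_Z$ modulo torsion. On an integral curve this is no condition.

**Theorem.** *Assume that either*

*(a) all fibres of $\pi$ are integral, and $d$ is arbitrary; or*

*(b) $d\equiv\pm1\pmod{2n-2}$.*

*Suppose that $X$ is smooth and has a nondegenerate holomorphic 2-form $\sigma$ that restricts to zero on the general fibre of $p$. Then there are a smooth K3 surface $S$, an ample globally generated line bundle $A$ on $S$, and an isomorphism $B\cong|A|$ under which $Y\to B$ is the universal curve of the complete linear system $|A|$. In other words, $X$ is a Beauville–Mukai system.*

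The hypothesis on $X$ holds whenever $p$ is a Lagrangian fibration.

### Previous results

Sawon [10, Conjecture 1] conjectured that every Lagrangian fibration over $\mathbb P^n$ by Jacobians is a Beauville–Mukai system. The best previous results I know of are these.

1. Markushevich [8] proved the case $n=2$.
2. Sawon [10] proved it for integral Gorenstein curves when the discriminant $\Delta\subset\mathbb P^n$ has degree greater than $4n+20$. He also showed that $\deg\Delta\ge4n+2$ always holds.
3. Sawon [11] proved it for integral Gorenstein non-hyperelliptic curves when $n=3,4,5$. He also proved it for canonically positive 2-connected hyperelliptic curves when $n=3$ and $d$ is odd.

The survey [12, §3.5] lists the general statement as a conjecture. It quotes the threshold in item 2 as $4n+2$; I follow the statement in [10].

### What is new

The Theorem contains all of item 3. The non-hyperelliptic cases fall under (a), and for $n=3$ condition (b) says exactly that $d$ is odd. The Theorem also removes the restrictions on the genus, on hyperellipticity and on $\deg\Delta$. Like [10, 11], it assumes that the curves are Gorenstein.

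The proof in [11] has two stages, and we simplify both.

The first stage identifies $\pi_*\omega$ with $T_B$. In [10, 11] this uses Matsushita's theorem on $R^1p_*\mathcal O_X$, the Hwang–Oguiso classification of general singular fibres, and explicit descriptions of the compactified Jacobians of nodal, cuspidal and tacnodal curves. We read the isomorphism directly from $\sigma$ on the locus of line bundles (Lemma 3).

The second stage finds the K3 surface. In [11] this is done genus by genus, from the equations of canonical curves. Genus five also needs a computation of $\deg\Delta$ and the main theorem of [10]. We replace this stage by one observation. The relative canonical map gives a morphism from $Y$ to the dual projective space $B^\vee$. Its fibres have positive dimension, because $\dim Y=n+1$, and its general fibre has canonical bundle $\pi^*\mathcal O_B(-n)$. Adjunction forces each component of that fibre to be a $\mathbb P^{n-1}$. The Stein factorization is then the K3 surface.

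The idea of mapping $Y$ to $B^\vee$ comes from [8, 11]. Inequality (3) below is the elementary, globally generated case of the Kobayashi–Ochiai bound [7]. No result of [8, 10, 11] is used.

### Background

We use duality, cohomology and base change, Bertini's theorems, Stein factorization and GAGA, together with two basic facts about moduli spaces.

**(M)** The space $X$ represents the étale sheafification of the functor of flat families of stable sheaves as above. In particular, a universal sheaf exists étale locally on $X$. Stability is an open condition. A nonzero map between stable sheaves of the same degree is an isomorphism, so their endomorphisms are scalars. See [13, §1, Theorem 1.21], and [1] for integral curves.

**(P)** The relative Picard space of $Y/B$ is smooth over $B$. Its relative tangent bundle is the pullback of $R^1\pi_*\mathcal O_Y$, which is the rank $n$ vector bundle dual to $\pi_*\omega$. See [2, §8.4].

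## 2. Finding the K3 surface

This section does not involve $X$.

**Proposition.** *Suppose that*

*(i) $\omega_C$ is globally generated for every fibre $C$;*

*(ii) $Y$ is smooth;*

*(iii) $\pi_*\omega\cong T_B$.*

*Then $Y\to B$ is the universal curve of an ample, base-point-free, complete linear system on a K3 surface.*

*Proof.* The fibres of $\pi$ are connected, so $Y$ is a smooth irreducible projective variety of dimension $n+1$. We write line bundles additively. Put $H=\pi^*\mathcal O_B(1)$ and $L=\omega-H$. Then
$$K_Y=\omega-(n+1)H=L-nH. \tag{1}$$

**Step 1: a map to a universal divisor.** Write $B=\mathbb P(W)$, the space of lines in a vector space $W$ of dimension $n+1$. The Euler sequence
$$0\to\mathcal O_B(-1)\to W\otimes\mathcal O_B\to T_B(-1)\to0$$
shows that $H^0(T_B(-1))=W$, that these sections generate $T_B(-1)$, and that each nonzero $w\in W$ vanishes at the point $[w]$.

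By (iii), $\pi_*L\cong T_B(-1)$. This direct image commutes with base change, since $h^0(\omega_C)=n$ for every fibre. So $\pi^*\pi_*L\to L$ is surjective by (i). Hence $L$ is globally generated, $H^0(Y,L)=W$, and
$$\text{the section } w \text{ of } L \text{ vanishes on the curve } \pi^{-1}([w]). \tag{2}$$

Let
$$Y\xrightarrow{\ q\ }S\longrightarrow\mathbb P(W^\vee)$$
be the Stein factorization of the morphism defined by $L$. Then $S$ is a normal projective variety of dimension at most $n$. The pullback $A$ of $\mathcal O(1)$ to $S$ is ample and globally generated, with $q^*A=L$ and $H^0(S,A)=W$. Thus $B=|A|$.

The universal divisor
$$P=\{(s,[w])\in S\times B: w(s)=0\}$$
is a $\mathbb P^{n-1}$-bundle over $S$, so it is a normal variety. By (2), we have a morphism
$$u=(q,\pi):Y\to P.$$
Since $L$ is ample on the fibres of $\pi$, no curve is contracted by both $q$ and $\pi$. So $u$ is finite.

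**Step 2: $u$ is an isomorphism.** Let $G$ be a general fibre of $q$. It is smooth and connected, of dimension $m=n+1-\dim S\ge1$. The map $u$ sends $G$ finitely into a fibre $\mathbb P^{n-1}$ of $P\to S$, and $H|_G$ is the pullback of the hyperplane class. In particular $m\le n-1$.

Both $L|_G$ and the normal bundle of $G$ are trivial, so (1) gives
$$K_G=-nH|_G.$$
Cut $G$ by the preimages of $m-1$ general hyperplanes. By Bertini's theorems the result is a smooth connected curve $\Gamma$. The degree of $H$ on $\Gamma$ is $e=(H|_G)^m\ge1$. Adjunction gives
$$-2\ \le\ \deg K_\Gamma\ =\ (m-1-n)\,e\ \le\ -2e. \tag{3}$$
Therefore $e=1$ and $m=n-1$.

So $S$ is a surface and $G\to\mathbb P^{n-1}$ has degree one. Thus $u$ is a finite birational morphism onto the normal variety $P$, and hence an isomorphism.

**Step 3: $S$ is a K3 surface.** The surface $S$ is smooth, because the projective bundle $P\cong Y$ over it is smooth. The divisor $P\subset S\times B$ has class $A\boxtimes\mathcal O_B(1)$, so adjunction gives
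$$K_Y=q^*K_S+L-nH.$$
Comparison with (1) shows that $q^*K_S$ is trivial. Hence $K_S=q_*q^*K_S$ is trivial.

Finally, $\pi_*\mathcal O_Y=\mathcal O_B$, and $R^1\pi_*\mathcal O_Y\cong\Omega_B$ by (iii). Since $H^1(\mathcal O_B)=H^0(\Omega_B)=0$, the Leray sequence gives $H^1(\mathcal O_Y)=0$. As $Y$ is a projective bundle over $S$, also $H^1(\mathcal O_S)=0$. ∎

## 3. Proof of the Theorem

Assume the hypotheses of the Theorem. We verify (i), (ii) and (iii) in turn.

The first lemma is known (see [4] for global generation and [3, §3] for stability). We include a short proof. Write $\mathfrak m_y\subset\mathcal O_C$ for the ideal sheaf of a point $y$ of a fibre $C$.

**Lemma 1.** *Every $\mathfrak m_y$ is stable, and $\omega_C$ is globally generated.*

*Proof.* Let $Z$ be a nonempty proper subcurve. Adjunction [3, §2.1] reads $\deg(\omega_C|_Z)=\delta_Z-2\chi(\mathcal O_Z)$. The sheaf $(\mathfrak m_y)_Z$ is the image of $\mathfrak m_y$ in $\mathcal O_Z$, which has colength at most one. Since $\delta_Z\ge2$,
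$$\frac{\chi((\mathfrak m_y)_Z)}{\deg(\omega_C|_Z)}\ \ge\ \frac{\chi(\mathcal O_Z)-1}{\deg(\omega_C|_Z)}\ \ge\ -\frac12\ >\ \frac{-n}{2n-2}=\frac{\chi(\mathfrak m_y)}{2n-2}.$$
So $\mathfrak m_y$ is stable.

Suppose that $y$ is a base point of $\omega_C$. Then $h^1(\mathfrak m_y\otimes\omega_C)=2$, so $\operatorname{Hom}(\mathfrak m_y,\mathcal O_C)$ has dimension two by duality. For any $z\ne y$, vanishing at $z$ is one linear condition on this space. So there is a nonzero map $\mathfrak m_y\to\mathfrak m_z$, and by stability it is an isomorphism.

Thus the ideal sheaves of all points of $C$ are isomorphic. The ideal sheaf of a smooth point is invertible, so all of them are, and $C$ is smooth. Any two of its points are linearly equivalent, so $C\cong\mathbb P^1$. This contradicts $n\ge2$. ∎

In case (b) we may assume that $d=-1$. Indeed, $F\mapsto F\otimes\omega_C$ and $F\mapsto\mathcal Hom(F,\omega_C)$ give isomorphisms over $B$
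$$\overline J^d\cong\overline J^{\,d+2n-2},\qquad \overline J^d\cong\overline J^{\,2n-2-d}.$$
For the second, recall that $\mathcal Ext^i(F,\omega_C)=0$ for $i>0$ when $F$ is torsion-free. So dualizing is an exact involution on torsion-free sheaves and is compatible with flat families. It changes the sign of $\chi$ and exchanges saturated subsheaves with torsion-free quotients, so it preserves stability.

In both cases we now have the following property.

> **(∗)** On every fibre $C$ there is a line bundle $M$ such that $\mathfrak m_y\otimes M$ is a point of $X$ for every $y\in C$.

In case (a), take any $M$ of degree $d+1$. In case (b), take $M=\mathcal O_C$ and use Lemma 1.

The next proof adapts Sawon's argument for integral curves in [10], which rests on the description of the Abel map in [1].

**Lemma 2.** *$Y$ is smooth.*

*Proof.* Let $y$ be a point of a fibre $C$, and let $F=\mathfrak m_y\otimes M$ be as in (∗). Choose $k$ so large that $H^0(F\otimes\omega_C^{1-k})=0$ and $\omega_C^k\otimes M^{-1}$ is very ample. A general section of the latter bundle vanishes simply at smooth points $y_1,\dots,y_r$ of $C$, all different from $y$. The reduced subscheme $\xi=\{y,y_1,\dots,y_r\}$ of $C$ satisfies
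$$I_\xi\otimes\omega_C^k\cong F.$$
We describe $\mathcal H=\operatorname{Hilb}^{r+1}(Y/B)$ near $\xi$ in two ways.

First, the points of $\xi$ are distinct. So the analytic germ $(\mathcal H,\xi)$ is the germ of $Y\times_B\dots\times_BY$ at $(y,y_1,\dots,y_r)$. Since $\pi$ is smooth at each $y_i$,
$$(\mathcal H,\xi)\cong(Y,y)\times(\mathbb C^r,0). \tag{4}$$

Second, $\eta\mapsto I_\eta\otimes\omega^k$ defines a morphism to $X$ from the open subset of $\mathcal H$ where this sheaf is stable. Take an étale neighbourhood $U$ of $F$ in $X$ that carries a universal sheaf. Shrink it so that $H^0(F'\otimes\omega^{1-k})=0$ for all $F'$ in $U$. Then the spaces
$$\operatorname{Hom}(F',\omega^k)=H^1(F'\otimes\omega^{1-k})^\vee$$
form a vector bundle $E$ on $U$, compatibly with base change.

A subscheme $\eta$ lying over $F'$ is the same as an injection $F'\to\omega^k$ up to a scalar. The same holds in families, by (M) and because a map of flat sheaves is injective on every fibre exactly when it is injective with flat cokernel. So the part of $\mathcal H$ over $U$ is an open subscheme of the projective bundle of lines in $E$.

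Since $X$ is smooth, $\mathcal H$ is therefore smooth at $\xi$. By (4), $Y$ is smooth at $y$. ∎

The last lemma uses the familiar infinitesimal form of action–angle coordinates; compare [5, 6].

**Lemma 3.** *$\pi_*\omega\cong T_B$.*

*Proof.* Put $N=R^1\pi_*\mathcal O_Y$, and let $X^\circ\subset X$ be the open subset of line bundles. By (P), the map $p:X^\circ\to B$ is smooth, with relative tangent bundle $p^*N$. It is surjective, by (∗) applied to a smooth point $y$ of each fibre.

The form $\sigma$ vanishes on the general fibre of $X^\circ\to B$, and hence on every fibre by continuity. So contraction with $\sigma$ sends vertical tangent vectors to covectors that kill vertical tangent vectors. This gives a map of rank $n$ vector bundles on $X^\circ$,
$$\alpha:p^*N\to p^*\Omega_B.$$
Since $\sigma$ is nondegenerate, $\alpha$ is injective at every point, and so it is an isomorphism.

It remains to descend $\alpha$ to $B$. By Lemma 2 and generic smoothness, the curve $Y_b$ is smooth for general $b$. For such $b$ the fibre $X_b^\circ=\operatorname{Pic}^d(Y_b)$ is compact and connected. So the holomorphic map
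$$X_b^\circ\to\operatorname{Hom}(N_b,T_b^*B),\qquad x\mapsto\alpha_x,$$
is constant.

The smooth surjection $X^\circ\to B$ has a holomorphic section $s$ near every point of $B$, and $s^*\alpha$ is a local isomorphism $N\to\Omega_B$. Any two of these isomorphisms agree at general points of their common domain, and hence on all of it. They glue to an isomorphism $N\cong\Omega_B$, which is algebraic by GAGA. Dualizing gives $\pi_*\omega\cong T_B$. ∎

Lemmas 1, 2 and 3 are the three hypotheses of the Proposition. This proves the Theorem. ∎

**Remark.** Sawon [11] also shows that, for $n=3$, such a family of integral curves cannot contain both hyperelliptic and non-hyperelliptic members. This now follows for every $n$. By Saint-Donat [9], an ample base-point-free system $|A|$ of genus $n$ on a K3 surface defines either an embedding or a double cover of a surface of degree $n-1$. This map restricts to the canonical map on every $C\in|A|$. In the first case every $C$ is canonically embedded. In the second case every canonical image has degree at most $n-1<2n-2$, so every $C$ is hyperelliptic.
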